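\documentclass[aps,onecolumn,amsmath,amssymb,longbibliography]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Real}{\mathrm{Re}\,}

\begin{document}

\title{Entropy Production and the Mode Collapse Boundary\\ of Generative Adversarial Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generative adversarial networks (GANs) often fail through mode collapse, in which the generator's outputs stay bunched together and wander among the modes of the data. The effective model of Durr, Mroueh, Tu and Wang treats these outputs as $N$ particles, coupled by a kernel with diagonal value $g_1$ and off-diagonal value $g_2$. Its boundary between collapse and convergence was found numerically and explained heuristically. Here, we give a rigorous theory of this boundary. We prove that for each unit of entropy the generator gains on its way to the target, the discriminator must absorb $Ng_2/(g_1-g_2)$ units of logarithmic phase-space volume. This holds in any dimension and for any smooth discriminator, and the coefficient is optimal. When weight decay is weak, the training needed to escape collapse must therefore grow at least as a power of $Ng_2/g_1$ for power-law discriminator spectra, and at least as a stretched exponential for exponential spectra. Further, at fixed weight decay we bound the splitting rate from both sides for arbitrary targets, and we solve the model on a ring. The solution gives the boundary and the critical regularization strength in closed form, and shows that in this regime the boundary is set by the discriminator's forgetting rate rather than its spectrum.
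\end{abstract}

\maketitle

\section{Introduction}

Generative models learn to produce new samples from a distribution known only through examples. A generative adversarial network (GAN) does this by training a generator against a discriminator, which scores how closely a sample resembles the data \cite{gan}. Because the two networks pursue opposite goals, training need not descend any loss, and it can fail in ways that ordinary optimization cannot.

A prominent failure is \textit{mode collapse}. The generator's outputs form a tight cluster, the discriminator learns to penalize its location, and the cluster moves elsewhere without spreading \cite{unrolled}.

Durr, Mroueh, Tu and Wang \cite{durr} reproduced this behavior in an effective model. They replaced a wide generator by $N$ particles, coupled through a neural tangent kernel (NTK) \cite{ntk} with diagonal value $g_1$ and off-diagonal value $g_2$. In their simulations, the number of discriminator steps needed to avoid collapse rose with $g_2/g_1$, as a power law for ReLU discriminators and roughly exponentially for Tanh discriminators. They offered a heuristic explanation based on the frequency principle, the tendency of networks to learn fine features slowly \cite{fprinciple}. They also found that a gradient regularizer works best at intermediate strength.

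To our knowledge, this boundary has not been derived from the dynamics. Rigorous work on GAN training has treated stability near equilibria \cite{nagarajan,mescheder,becker1,becker2}, flows in which the discriminator is fully trained at each step \cite{mroueh,franceschi}, solvable single-layer models \cite{wang,bond}, and examples of persistent oscillation \cite{delgadino,mourrat}. Closest to our setting, Becker \textit{et al.} \cite{becker1,becker2} studied uncoupled particles facing a kernel discriminator, and found the stability and local convergence rates of clusters near isolated data points. These results do not address how the coupling $g_2/g_1$ controls the lifetime of a moving cluster.

Here, we approach the problem through the generator's entropy. We first prove a speed limit on entropy gain, valid for every $N$, every $g_2/g_1$ and every smooth discriminator (Theorem~\ref{thm:limit}). From it we obtain the frequency principle as a necessary condition for escaping collapse (Theorem~\ref{thm:freq}). We then prove a complementary lower bound on the rate of splitting (Theorem~\ref{thm:rate}), and solve the model on a ring (Theorem~\ref{thm:ring}). The solution shows that the speed limit is sharp. Finally, we locate the regularization strength at which mode hopping stops (Theorem~\ref{thm:reg}). Proofs are given in the appendices.

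\section{Generator Particles and Entropy}
\label{sec:model}

We use the model of Ref.~\cite{durr} in continuous time. The particles $X_1,\dots,X_N$ lie in $\mathbb{R}^d$ or on the torus $\mathbb{T}^d=(\mathbb{R}/2\pi\mathbb{Z})^d$, and $\langle\cdot\rangle$ denotes an average over them. They follow $\dot X_a=N^{-1}\sum_b\Gamma_{ab}\nabla D(X_b)$, where $D$ is the discriminator and $\Gamma_{ab}=g_1\delta_{ab}+g_2(1-\delta_{ab})$ with $0\le g_2<g_1$. Adopting the normalization $g_1+(N-1)g_2=N$ of Ref.~\cite{durr}, we define
\begin{equation}
\epsilon=\frac{g_1-g_2}{N}=1-g_2,\qquad
\chi=\frac{1-\epsilon}{\epsilon}=\frac{Ng_2}{g_1-g_2}.
\end{equation}
The equations of motion for the particles and the discriminator's parameters $\phi\in\mathbb{R}^P$ are then
\begin{equation}\label{eq:dyn}
\dot X_a=(1-\epsilon)v+\epsilon\nabla D(X_a),\qquad
\dot\phi=-\nu\nabla_\phi\mathcal{L}_D,
\end{equation}
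where $v=\langle\nabla D\rangle$ is the velocity of the cluster's center. With learning rates $\alpha_D$ and $\alpha_G$, and $n_{\rm disc}$ discriminator steps in each of $n_{\rm iter}$ iterations, the relative rate is $\nu=n_{\rm disc}\alpha_D/\alpha_G$ and the training time is $T=\alpha_Gn_{\rm iter}$. For a target density $p$, the loss is
\begin{equation}\label{eq:loss}
\mathcal{L}_D=\langle D\rangle-\int Dp\,dx+\frac{\lambda}{2}|\phi|^2
+\frac{\beta}{2N^2}\sum_{a,b}\Gamma_{ab}\nabla D(X_a)\cdot\nabla D(X_b).
\end{equation}
Here $\lambda$ is the weight decay and $\beta$ is the strength of the gradient regularizer of Ref.~\cite{mroueh}. At $t=0$ the particles are drawn independently from a density $\rho_0$, and $\phi_0$ is drawn independently from a density $\pi_0$.

All particles move in one velocity field, $u_t(x)=(1-\epsilon)v+\epsilon\nabla D(x)$. This field carries $\rho_0$ to a density $\rho_t$, which we take as the generator's distribution. We measure its entropy and its Kullback--Leibler divergence from the target on the particles:
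\begin{equation}
S_t=-\langle\log\rho_t\rangle,\qquad K_t=\langle\log(\rho_t/p)\rangle .
\end{equation}
Along a trajectory, $\log\rho_t$ changes at the rate $-\nabla\cdot u_t$, as in a continuous normalizing flow \cite{node}. Hence
\begin{equation}\label{eq:Sdot}
\dot S=\epsilon\,\langle\nabla^2D\rangle ,
\end{equation}
where $\nabla^2$ is the Laplacian. Motion of the center produces no entropy.

A collapsed generator starts with an \textit{entropy deficit},
\begin{equation}
\Delta=-\log\sup p-S_0 .
\end{equation}
For a Gaussian cluster of width $\ell$, and a target with $M$ separated Gaussian modes of width $\sigma$, we have $\Delta\approx\log M+d\log(\sigma/\ell)-d/2$. The generator must make up this deficit in order to converge, since the definitions give
\begin{equation}\label{eq:deficit}
S_T-S_0\ge\Delta-K_T .
\end{equation}

\section{A Speed Limit on Splitting}

Suppose the cluster expands in volume by a factor $e^h$. By Eq.~(\ref{eq:Sdot}), this requires $\int\langle\nabla^2D\rangle dt=h/\epsilon$. The same curvature acts on the cluster's center without the factor $\epsilon$. As a result, the particle equations expand phase-space volume by $e^{(N+\chi)h}$, while the spread-out particles have room for only $e^{Nh}$. The excess must be absorbed by the discriminator.

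It can do so by contracting volume in parameter space, or by moving its parameters into a larger region. Given any fixed probability density $\pi$ on parameter space, we count both effects in the \textit{budget}
\begin{equation}\label{eq:budget}
\mathcal{B}_T=\nu\int_0^T\nabla_\phi^2\mathcal{L}_D\,dt+\log\frac{\pi_0(\phi_0)}{\pi(\phi_T)} .
\end{equation}

\begin{theorem}[Speed limit]\label{thm:limit}
Let $D$ be smooth in $(x,\phi)$, with second derivatives in $x$ bounded for bounded $\phi$. Let $\mathcal{L}_D$ be Eq.~(\ref{eq:loss}) or any other smooth loss, and assume that solutions exist up to time $T$. Fix $s>0$ and a probability density $q$ on data space. With probability at least $1-e^{-s}$,
\begin{equation}\label{eq:second}
\chi\,(S_T-S_0)\le\mathcal{B}_T+N\langle\log(\rho_T/q)\rangle+s .
\end{equation}
In particular, for any bounded target $p$, with probability at least $1-e^{-s}$,
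\begin{equation}\label{eq:KL}
K_T\ge\frac{g_2}{g_1}\,\Delta-\Big(1-\frac{g_2}{g_1}\Big)\frac{\mathcal{B}_T+s}{N}.
\end{equation}
\end{theorem}

Thus the divergence cannot fall much below a fraction $g_2/g_1$ of the initial deficit until the budget is of order $N$. Reaching an accuracy $K_T\le\delta$ requires
\begin{equation}\label{eq:need}
\mathcal{B}_T+s\ \ge\ \mathcal{B}^*\equiv\frac{Ng_2}{g_1-g_2}\Big(\Delta-\frac{g_1}{g_2}\,\delta\Big).
\end{equation}
The combination $\chi$ appeared in Ref.~\cite{durr} as the inverse of the spatial precision needed to split a cluster. Here it is the exchange rate between the generator's entropy and the discriminator's budget.

The proof (Appendix~\ref{app:volume}) uses the change of variables behind integral fluctuation theorems \cite{evans,seifert}. Such relations have been applied to supervised learning \cite{goldt} and, recently, to diagnosing mode collapse in diffusion models \cite{ding}. The new ingredient is the excess volume created by the off-diagonal NTK.

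\subsection{The Frequency Principle}

To evaluate the budget, we follow Ref.~\cite{durr} in representing a wide network by a sum of Fourier modes. From here on we work on $\mathbb{T}^d$, with the loss (\ref{eq:loss}) and
\begin{equation}\label{eq:fourier}
D(x)=\sum_{k\in\Omega}\sqrt{\gamma_k}\,\big(\phi_k^{c}\cos k\cdot x+\phi_k^{s}\sin k\cdot x\big).
\end{equation}
The set $\Omega\subset\mathbb{Z}^d\setminus\{0\}$ is finite, so $P=2|\Omega|$, and $\pi_0$ is the standard Gaussian. Frequency $k$ is learned at a rate proportional to $\gamma_k>0$. Power-law and exponential spectra model ReLU and Tanh networks, respectively \cite{fprinciple,durr}. Weight decay acts equally on all frequencies, as it does in a network trained with an $L_2$ penalty.

\begin{theorem}[Frequency principle]\label{thm:freq}
Let $\beta=0$ and $\Theta=(e^{\nu\lambda T}-1)/\lambda$, with $\Theta=\nu T$ if $\lambda=0$. There is a choice of $\pi$ such that, for every initial condition,
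\begin{equation}\label{eq:capacity}
\mathcal{B}_T\le
\begin{cases}
C\,\bar\Theta^{\,2d/(\alpha+d)}\log\bar\Theta & \text{if }\gamma_k\le A|k|^{-\alpha},\ \alpha>d,\\
C\,(\log\bar\Theta)^{d+1} & \text{if }\gamma_k\le Ae^{-|k|/k_0},\\
P\log\big(1+\Theta\max_k\sqrt{\gamma_k}\big) & \text{in all cases},
\end{cases}
\end{equation}
where $\bar\Theta=\max(\Theta,3)$. The constant $C$ depends only on $d$, $A$, and $\alpha$ or $k_0$.
\end{theorem}

The first two bounds do not depend on the number of features or on the target. When weight decay is weak ($\nu\lambda T\le1$), $\Theta$ is at most $2\nu T$. Combining Eqs.~(\ref{eq:need}) and (\ref{eq:capacity}) at fixed $s$ and large $\mathcal{B}^*$, we find that escape from collapse requires
\begin{equation}\label{eq:shapes}
n_{\rm disc}\,\alpha_D\,n_{\rm iter}\ \ge\
\begin{cases}
c\,(\mathcal{B}^*/\log\mathcal{B}^*)^{(\alpha+d)/2d} & \text{(power-law spectrum)},\\
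\exp\big[c\,(\mathcal{B}^*)^{1/(d+1)}\big] & \text{(exponential spectrum)},
\end{cases}
\end{equation}
for a constant $c>0$. If $\delta/\Delta\ll g_2/g_1\ll1$, then $\mathcal{B}^*\approx N\Delta\,g_2/g_1$. For the ReLU-like spectrum used in Ref.~\cite{durr}, $\alpha=3$ and $d=2$, the exponent is $5/4$. At a fixed number of features, the third bound makes the requirement exponential in $\mathcal{B}^*/P$.

The contrast between the two kinds of discriminator thus has a simple origin. A discriminator that does not forget can absorb volume only in the features it has had time to train, and an exponential spectrum makes new features available very slowly.

\section{The Mode Collapse Transition}
\label{sec:transition}

We next ask when splitting does occur. We fix $\lambda>0$, $\nu>0$, $\beta\ge0$, the discriminator (\ref{eq:fourier}), and a smooth positive $\rho_0$. We then let $N\to\infty$ at fixed $g_2/g_1\in(0,1)$, so that $\epsilon\sim1/\chi\to0$, and follow the slow time $\tau=\epsilon t$ over a fixed range $[0,\tau_0]$. The symbol $o(1)$ denotes an error that vanishes in probability, uniformly over this range. In this limit $S_t$ equals the differential entropy of $\rho_t$ up to $o(1)$.

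\subsection{The Splitting Rate}

Let $\hat\rho_k=\langle e^{-ik\cdot X}\rangle$ and $\hat p_k=\int e^{-ik\cdot x}p\,dx$. The cluster and the target enter through two curvatures,
\begin{equation}
\kappa=\sum_k\gamma_k|k|^2|\hat\rho_k|^2,\qquad
C_p=\frac1\lambda\max_x\sum_k\gamma_k|k|^2\,\Real(\hat p_ke^{ik\cdot x}).
\end{equation}
The first measures how sharply the discriminator sees the cluster. Its largest value, $\kappa_0=\sum_k\gamma_k|k|^2$, is reached by a point cluster. The second measures how strongly the target's modes can squeeze the cluster. We also define
\begin{equation}\label{eq:Lambda}
\Lambda(\kappa)=\min\big\{\nu(\lambda+\beta\kappa),\ \kappa/\lambda\big\}.
\end{equation}

\begin{theorem}[Splitting rate]\label{thm:rate}
For any dimension, spectrum and target,
\begin{equation}\label{eq:sandwich}
\int_0^\tau\big[\Lambda(\kappa)-C_p\big]d\tau'-o(1)\ \le\ S_t-S_0\ \le\ \int_0^\tau\nu(P\lambda+\beta\kappa)\,d\tau'+o(1).
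\end{equation}
\end{theorem}

Now let $\rho_0$ concentrate at a point, after taking $N\to\infty$. Distances between particles grow by at most a bounded factor during the slow time $\tau_0$, so $\kappa\to\kappa_0$ throughout. If $\Lambda(\kappa_0)>C_p$, the time $T_h$ needed to gain entropy $h$ therefore obeys, in this limit,
\begin{equation}\label{eq:lifetime}
\frac{h}{\nu(P\lambda+\beta\kappa_0)}\ \le\ \frac{g_1-g_2}{Ng_2}\,T_h\ \le\ \frac{h}{\Lambda(\kappa_0)-C_p}.
\end{equation}
Every target density has $|\hat p_k|<1$, and hence $C_p<\kappa_0/\lambda$. The condition $\Lambda(\kappa_0)>C_p$ thus reduces to $\nu(\lambda+\beta\kappa_0)>C_p$, \textit{which does not involve $g_2/g_1$}. Above this training rate a tight cluster always expands. The NTK only sets the clock, so any dependence on $g_2/g_1$ seen there is an effect of finite training time.

\subsection{Exact Solution and Interpretation}

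On a ring, the lower bound becomes an equality. We take $d=1$ and a target with $\hat p_k=0$ for all $k\in\Omega$. This covers the uniform target, as well as $M$ identical, equally spaced modes with $M>\max_{k\in\Omega}|k|$. The latter is a one-dimensional version of the standard circle of eight Gaussians.

\begin{theorem}[Ring solution]\label{thm:ring}
In this setting the following hold.

(a) Take any spectrum and any $\zeta>0$. Until the first time at which $\kappa/\lambda\le\nu(\lambda+\beta\kappa)+\zeta$,
\begin{equation}\label{eq:exact}
S_t-S_0=\int_0^\tau\nu(\lambda+\beta\kappa)\,d\tau'+o(1).
\end{equation}
During this period, with probability arbitrarily close to one, the center circles the ring in one direction at a speed bounded below independently of $N$.

(b) Take $\Omega=\{1\}$, $\gamma_1=1$, and a wrapped Cauchy density $\rho_0$. Then $K=\log2\pi-S$, the divergence from the uniform density, converges on all of $[0,\tau_0]$ to the solution of
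\begin{equation}\label{eq:ode}
\frac{dK}{d\tau}=-\Lambda\big(1-e^{-K}\big).
\end{equation}
\end{theorem}

For the uniform target, $K$ is the divergence $K_t$. For equally spaced modes, it bounds the mode collapse metric $\log M+\sum_iP_i\log P_i$ of Ref.~\cite{durr} from above, where $P_i$ is the mass nearest to mode $i$.

Equation~(\ref{eq:ode}) locates the boundary. With $\beta=0$ and $\nu\lambda^2<1-e^{-\delta}$, the divergence falls linearly, $K=K_0-\nu\lambda\tau$, until it reaches $\delta<K_0$. To leading order in $N$, training attains this accuracy exactly when $n_{\rm disc}$ exceeds
\begin{equation}\label{eq:boundary}
n_{\rm disc}^*=\frac{K_0-\delta}{\lambda\,\alpha_D\,n_{\rm iter}}\;\frac{Ng_2}{g_1-g_2}.
\end{equation}

Part (a) shows that this linear law is not special to a single frequency. At $\beta=0$, a hopping cluster gains entropy at the rate $\epsilon\nu\lambda$ \textit{whatever the spectrum}. The cluster is pushed along by the trail of low scores that it leaves behind, like a walker in metadynamics \cite{laio,benaim}. Its velocity obeys $\dot v=(\langle D''\rangle-\nu\lambda)v+O(\epsilon)$, so sustained motion pins the mean curvature to the forgetting rate $\nu\lambda$. The spectrum decides only when the hopping ends. Frequency-dependent learning alone therefore cannot account for the boundary in every regime.

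The solution also shows that Theorem~\ref{thm:limit} is sharp. Take the uniform target in part (b), so that $\Delta=K_0$, and choose $\nu$ small enough that the cluster hops until $K=\delta$. With $\pi=\pi_0$, the budget is $\int\nu(2\lambda+\beta\kappa)dt+O(1)$ (Appendix~\ref{app:rate}). Comparing this with Eq.~(\ref{eq:exact}), and using $\kappa\ge1-e^{-\delta}$, we see that accuracy $\delta$ is reached with
\begin{equation}
\mathcal{B}_T\le\chi\,(K_0-\delta)\Big[1+\frac{\lambda}{\lambda+\beta(1-e^{-\delta})}+o(1)\Big].
\end{equation}
As $\delta\to0$, this is within a factor of two of $\mathcal{B}^*$ when $\beta=0$, and the ratio tends to one when $\beta\delta/\lambda\to\infty$. The coefficient $\chi$ in Eq.~(\ref{eq:need}) cannot be increased.

\section{Critical Regularization}

The regularizer contracts the discriminator's phase space at the rate $\nu\beta\kappa$, and the same term appears on both sides of Eq.~(\ref{eq:sandwich}). It therefore speeds up splitting by adding to the budget. For a tight cluster, this gain ends where the two branches of $\Lambda(\kappa_0)$ meet:
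\begin{equation}\label{eq:betac}
\beta_c=\frac{1}{\nu\lambda}-\frac{\lambda}{\kappa_0}.
\end{equation}
The same value marks the end of mode hopping.

\begin{theorem}[Critical regularization]\label{thm:reg}
Let $\beta>\beta_c$, in the setting of Section~\ref{sec:transition}. For any dimension, spectrum and target, the average of $|v|^2$ over any time interval of length $\epsilon^{-1/2}$ is $O(\epsilon^{1/2})$, with a constant that depends on the initial condition only through a bound on $|\phi_0|$.
\end{theorem}

Conversely, for $0\le\beta<\beta_c$, Theorem~\ref{thm:ring}(a) shows that a sufficiently tight cluster on the ring does hop. The threshold is thus sharp. It extends the critical damping picture, which Ref.~\cite{durr} worked out for a single linear particle, to the nonlinear $N$-particle model.

In the solution (\ref{eq:ode}), the splitting rate of a tight cluster rises linearly with $\beta$ up to $\beta_c$. It then stays at $\kappa_0/\lambda$, the rate that a fully trained, unregularized discriminator would give. An over-regularized regime can arise in this solution only if $\beta$ grows with $N$.

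\section{Discussion}

We have traced the mode collapse boundary of the effective GAN model to a balance of phase-space volume. The curvature that spreads a cluster acts far more strongly on its center, and the discriminator must absorb the resulting excess. With weak weight decay, it does so by recruiting features, and the spectrum constrains the boundary through Eq.~(\ref{eq:shapes}). Over times long compared with its memory, it does so by forgetting, and the lifetime of collapse is linear in $Ng_2/(g_1-g_2)$, as in Eq.~(\ref{eq:lifetime}).

Several questions remain. The exponents in Eq.~(\ref{eq:shapes}) are lower bounds, and we have not shown that they are attained. When $C_p\ge\Lambda(\kappa_0)$, the lower bound in Theorem~\ref{thm:rate} does not force any expansion, and we do not know whether the target's modes can then hold a cluster together forever.

Equation~(\ref{eq:KL}) is informative only when the generator starts with an entropy deficit. The simulations of Ref.~\cite{durr} start from a cluster wider than the individual modes, for which $\Delta<0$, so we make no claim about their fitted slopes. Theorem~\ref{thm:rate} does not require a deficit.

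Finally, we have used continuous time, smooth discriminators and a fixed set of seeds. Finite steps change the phase-space volume as well. Including their contribution to the budget would be a natural step toward realistic training.

\appendix

\section{Phase-Space Volume Argument}
\label{app:volume}

Here we prove Theorem~\ref{thm:limit}. Write $Z=(X_1,\dots,X_N,\phi)$ and
\[
I=\int_0^T\langle\nabla^2D\rangle\,dt,\qquad
\mathcal{C}=\nu\int_0^T\nabla_\phi^2\mathcal{L}_D\,dt .
\]
Particle $a$ contributes $\Gamma_{aa}\nabla^2D(X_a)/N$ to the divergence of Eq.~(\ref{eq:dyn}). By Liouville's formula, the injective map $Z_0\mapsto Z_T$ has Jacobian $J=\exp(g_1I-\mathcal{C})$.

The initial state has density $f_0(Z)=\pi_0(\phi)\prod_a\rho_0(X_a)$. Let $Q(Z)=\pi(\phi)\prod_aq(X_a)$. Changing variables from $Z_0$ to $Z_T$ gives
\begin{equation}\label{eq:ift}
\mathbb{E}\left[\frac{Q(Z_T)\,J}{f_0(Z_0)}\right]=\int_{f_0>0}Q(Z_T)\,J\,dZ_0\le1 .
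\end{equation}
By Eq.~(\ref{eq:Sdot}), $S_T-S_0=\epsilon I$, which is to say
\[
\prod_a\rho_0(X_a(0))=e^{N\epsilon I}\prod_a\rho_T(X_a(T)).
\]
Since $g_1-N\epsilon=g_2=\chi\epsilon$, the logarithm of the random variable in Eq.~(\ref{eq:ift}) equals
\[
\chi(S_T-S_0)-\mathcal{B}_T-N\langle\log(\rho_T/q)\rangle .
\]
By Markov's inequality, this exceeds $s$ with probability at most $e^{-s}$, proving Eq.~(\ref{eq:second}).

Setting $q=p$ and using Eq.~(\ref{eq:deficit}) gives $(\chi+N)K_T\ge\chi\Delta-\mathcal{B}_T-s$. Equation~(\ref{eq:KL}) follows from $\chi+N=Ng_1/(g_1-g_2)$. If the real data are resampled in mini-batches, independently of the initial state, the same proof applies after conditioning on them.

\section{Frequency Scaling of the Budget}
\label{app:freq}

Here we prove Theorem~\ref{thm:freq}. Write $D=\phi\cdot f(x)$, where $f$ is the vector of features in Eq.~(\ref{eq:fourier}), and let $\mu=\nu\lambda$. For $\beta=0$ we have $\mathcal{C}=P\mu T$ and
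\[
e^{\mu T}\phi_T-\phi_0=\nu\int_0^Te^{\mu t}\Big(\int fp\,dx-\langle f\rangle\Big)dt .
\]
Since $\nu\int_0^Te^{\mu t}dt=\Theta$, the right side lies in the compact set
\[
\mathcal{A}=\Big\{\Theta\Big(\int fp\,dx-\int f\,d\varrho\Big):\ \varrho\text{ a probability measure on }\mathbb{T}^d\Big\}.
\]
We choose $\pi$ by Shtarkov's normalized maximum likelihood construction \cite{shtarkov}:
\[
\pi(\phi)=\frac{e^{P\mu T}}{W}\sup_{\xi\in\mathcal{A}}\pi_0(e^{\mu T}\phi-\xi),\qquad
W=\int\sup_{\xi\in\mathcal{A}}\pi_0(y-\xi)\,dy .
\]
The normalization $W$ is the Wills functional of convex geometry, up to scaling \cite{vitale,mourtada}. By construction $\pi(\phi_T)\ge e^{P\mu T}\pi_0(\phi_0)/W$, so $\mathcal{B}_T\le\log W$.

To bound $W$, fix a cutoff $L\ge1$. We enlarge $\mathcal{A}$ to the product of one interval for each coordinate with $|k|\le L$, and the projection $\mathcal{A}_>$ of $\mathcal{A}$ on the remaining coordinates. The integral then factorizes. Each interval has length $2\Theta\sqrt{\gamma_k}$ and contributes $1+2\Theta\sqrt{\gamma_k/2\pi}\le1+\Theta\sqrt{\gamma_k}$.

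For the last factor we use Vitale's inequality \cite{vitale}. It states that a bounded, centered Gaussian process $G_\xi$ with variances $\sigma_\xi^2$ satisfies
\[
\mathbb{E}\exp\sup_\xi\big(G_\xi-\sigma_\xi^2/2\big)\le\exp\mathbb{E}\sup_\xi G_\xi .
\]
For $G_\xi=z\cdot\xi$, with $z$ standard Gaussian and $\xi\in\mathcal{A}_>$, the left side is exactly the remaining factor. On the right, $\mathbb{E}\sup G_\xi=\Theta\,\mathbb{E}\max_xD_>(x)$, where $D_>$ is the part of a freshly initialized discriminator with $|k|>L$. Thus
\begin{equation}\label{eq:W}
\mathcal{B}_T\le2\sum_{|k|\le L}\log\big(1+\Theta\sqrt{\gamma_k}\big)+\Theta\,\mathbb{E}\max_xD_>(x).
\end{equation}
Taking $L$ beyond all of $\Omega$ gives the third bound in Eq.~(\ref{eq:capacity}). For the other two we may replace $\Theta$ by $\bar\Theta$, and the first term of Eq.~(\ref{eq:W}) is at most $CL^d\log\bar\Theta$.

For an exponential spectrum, $\mathbb{E}\max D_>\le\sqrt2\sum_{|k|>L}\sqrt{\gamma_k}\le Ce^{-L/4k_0}$. The choice $L=1+4k_0\log\bar\Theta$ gives the second bound.

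For a power-law spectrum, we split $D_>$ into shells $L_j<|k|\le2L_j$, with $L_j=2^jL$. By Bernstein's inequality, the supremum norm of one shell is at most twice its maximum modulus on a grid of $(CL_j)^d$ points. Its value at each point is Gaussian with variance at most $CL_j^{d-\alpha}$. Its expected supremum is therefore at most $CL_j^{(d-\alpha)/2}\sqrt{\log2L_j}$. Summing over $j$ gives
\[
\mathbb{E}\max D_>\le CL^{(d-\alpha)/2}\sqrt{\log2L}.
\]
The choice $L=\bar\Theta^{2/(\alpha+d)}$ gives the first bound.

\section{Bounds on the Splitting Rate}
\label{app:rate}

Here we prove Theorems~\ref{thm:rate} and \ref{thm:reg}. We work on an event $|\phi_0|\le B$, whose probability tends to one as $B\to\infty$. Constants may depend on $B$ and the fixed parameters, but not on $N$.

The regularizer is a nonnegative quadratic form in $\phi$, and $|f|^2=\sum_k\gamma_k$ is constant. Hence $\frac12\frac{d}{dt}|\phi|^2\le2\nu|f||\phi|-\mu|\phi|^2$, which gives $|\phi_t|\le\max(B,2|f|/\lambda)$ for all $t$. In particular, $D$ and its spatial derivatives stay bounded, and $\dot X_a=v+O(\epsilon)$.

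\subsection{Upper Bound}

The spatial derivatives of $u_t$ are $O(\epsilon)$. By Gr\"onwall's inequality, its flow map $\Psi_t$ and the inverse map have bounded first and second derivatives for $t\le\tau_0/\epsilon$. The functions $\log\rho_t$ therefore share a Lipschitz constant.

This has two consequences. First, $\log\rho_t\circ\Psi_t$ and $e^{-ik\cdot\Psi_t}$ are uniformly Lipschitz, and the initial empirical measure converges to $\rho_0$ in the Wasserstein-1 distance. So $S_t$ and $\hat\rho_k$ agree with the entropy and Fourier coefficients of $\rho_t$ up to $o(1)$. Second, by the Arzel\`a--Ascoli theorem, for each $\delta>0$ there are finitely many fixed densities $q_i$ such that every possible $\rho_t$ has $\sup|\log(\rho_t/q_i)|\le\delta$ for some $i$.

We apply Eq.~(\ref{eq:second}) with $\pi=\pi_0$ and $s=\log N$, to each $q_i$ and to each time with $\tau\in\delta\mathbb{N}\cap[0,\tau_0]$. All of these inequalities hold together with probability $1-O(1/N)$. Direct differentiation of Eq.~(\ref{eq:loss}) gives
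\[
\nabla_\phi^2\mathcal{L}_D=P\lambda+\beta\big[(1-\epsilon)\kappa+\epsilon\kappa_0\big].
\]
Since $\phi$ is bounded, it follows that $\mathcal{B}_t=\int_0^t\nu(P\lambda+\beta\kappa)dt'+O(1)$. Dividing Eq.~(\ref{eq:second}) by $\chi$, we obtain
\[
S_t-S_0\le\int_0^\tau\nu(P\lambda+\beta\kappa)\,d\tau'+\frac{g_1-g_2}{g_2}\,\delta+O\Big(\frac{\log N}{N}\Big)
\]
at the grid times. Both sides are Lipschitz in $\tau$, so this extends to all $\tau\le\tau_0$ with a further error $O(\delta)$. Letting $N\to\infty$ and then $\delta\to0$ proves the upper bound.

\subsection{Lower Bound}

Write $D=\Real\sum_kw_ke^{ik\cdot x}$, with $w_k=\sqrt{\gamma_k}(\phi_k^c-i\phi_k^s)$. By the particle equation, the gradient of the regularizer with respect to $\phi$ is $\beta\,d\langle f\rangle/dt$. Therefore
\[
\dot w_k=\nu\gamma_k\big(\hat p_k-\hat\rho_k-\beta\dot{\hat\rho}_k\big)-\mu w_k .
\]
We remove the derivative on the right by a shift of variables, as is done for Hessian-driven damping \cite{alvarez}. Setting
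\[
y_k=w_k-\gamma_k\hat p_k/\lambda+\nu\beta\gamma_k\hat\rho_k,\qquad \eta=\nu(1-\beta\mu),
\]
we find
\begin{equation}\label{eq:y}
\dot y_k=-\mu y_k-\eta\gamma_k\hat\rho_k .
\end{equation}

Let $Y$ and $D^p$ be the functions with coefficients $y_k$ and $\gamma_k\hat p_k/\lambda$ in place of $w_k$. Note that $\nabla^2D^p\ge-C_p$. With a star denoting complex conjugation, define
\[
z_k=y_k\hat\rho_k^*,\qquad r_k=\eta\gamma_k|\hat\rho_k|^2,\qquad H=-\sum_k|k|^2\,\Real z_k .
\]
The remaining part of $D$, with coefficients $-\nu\beta\gamma_k\hat\rho_k$, has zero mean gradient over the particles. Hence
\begin{equation}\label{eq:split}
v=\langle\nabla(Y+D^p)\rangle,\qquad
\langle\nabla^2D\rangle=\langle\nabla^2D^p\rangle+\nu\beta\kappa+H .
\end{equation}
From $\dot{\hat\rho}_k=-i(k\cdot v)\hat\rho_k+O(\epsilon)$ and Eq.~(\ref{eq:y}), we obtain
\begin{align}
\tfrac12\tfrac{d}{dt}|y_k|^2&=-\mu|y_k|^2-\eta\gamma_k\Real z_k,\label{eq:i1}\\
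\dot z_k&=(ik\cdot v-\mu)z_k-r_k+O(\epsilon),\label{eq:i2}\\
\tfrac{d}{dt}\langle Y+D^p\rangle&=|v|^2-\sum_k(\mu\,\Real z_k+r_k)+O(\epsilon).\label{eq:i3}
\end{align}
The target enters these identities only inside a total derivative.

We now average over a time window of length $\epsilon^{-1/2}$, denoting the average by an overbar. The symbols $\simeq$, $\lesssim$ and $\gtrsim$ will mean up to an additive error $O(\epsilon^{1/2})$. The derivative of any bounded quantity has average $\simeq0$. Since $d|\hat\rho_k|^2/dt=O(\epsilon)$, we may treat $|\hat\rho_k|^2$, $r_k$ and $\kappa$ as constants in the window. With $m_k=-\overline{\Real z_k}$ and $V=\overline{|v|^2}$, Eqs.~(\ref{eq:i1})--(\ref{eq:i3}) become
\begin{equation}\label{eq:avg}
\mu\overline{|y_k|^2}\simeq\eta\gamma_km_k,\qquad
\overline{(ik\cdot v-\mu)z_k}\simeq r_k,\qquad
V\simeq\sum_k(r_k-\mu m_k).
\end{equation}
If $\eta\ne0$, we also have
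\[
|z_k|\le\frac{\mu|y_k|^2}{2|\eta|\gamma_k}+\frac{|r_k|}{2\mu}.
\]
Together with the first relation in Eq.~(\ref{eq:avg}), this gives $m_k\lesssim r_k/\mu$ for $\eta>0$, and $m_k\gtrsim r_k/\mu$ for $\eta<0$.

\textit{Case $\eta\le0$.} For $\eta=0$, $y_k$ decays exponentially and $m_k\simeq0=r_k$. So in this case every term in the sum for $V$ is $\lesssim0$. Since $V\ge0$, we conclude that $V\simeq0$ and $m_k\simeq r_k/\mu$. Thus $\overline H\simeq\eta\kappa/\mu$.

\textit{Case $\eta>0$.} For any real constant $c_k$, expanding $|y_k+c_k(\mu+ik\cdot v)\hat\rho_k|^2\ge0$ gives
\[
|y_k|^2\ge2c_k\Real\big[(ik\cdot v-\mu)z_k\big]-c_k^2\big(\mu^2+|k|^2|v|^2\big)|\hat\rho_k|^2 .
\]
We choose $c_k=\eta\gamma_k/(\mu^2+|k|^2V)$ and average. By Eq.~(\ref{eq:avg}), $\overline{|y_k|^2}\gtrsim c_kr_k$, and therefore $m_k\gtrsim\mu r_k/(\mu^2+|k|^2V)$. Inserting this in the expressions for $\overline H$ and $V$ yields
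\begin{equation}\label{eq:F}
\overline H\gtrsim\mu F,\qquad V(1-F)\lesssim0,\qquad
F\equiv\sum_k\frac{|k|^2r_k}{\mu^2+|k|^2V}.
\end{equation}
If $V\le\epsilon^{1/4}$, then $F\ge\eta\kappa/\mu^2-O(\epsilon^{1/4})$. Otherwise, the second relation gives $F\ge1-O(\epsilon^{1/4})$.

In both cases, we have shown that
\begin{equation}\label{eq:H}
\min\{\mu,\eta\kappa/\mu\}-O(\epsilon^{1/4})\ \le\ \overline H\ \le\ \eta\kappa/\mu+O(\epsilon^{1/2}).
\end{equation}
Now $\nu\beta\kappa+\eta\kappa/\mu=\kappa/\lambda$, so $\nu\beta\kappa+\min\{\mu,\eta\kappa/\mu\}=\Lambda(\kappa)$. We substitute Eq.~(\ref{eq:H}) in Eqs.~(\ref{eq:split}) and (\ref{eq:Sdot}), and sum over consecutive windows. An incomplete last window contributes $O(\epsilon^{1/2})$ to $S$. This proves the lower bound of Theorem~\ref{thm:rate}, on $[0,\tau]$ and equally on any subinterval.

Finally, $\beta>\beta_c$ is equivalent to $\eta\kappa_0<\mu^2$. If $\eta\le0$, we have already shown that $V\simeq0$. If $\eta>0$, then $F\le\eta\kappa_0/\mu^2<1$, and Eq.~(\ref{eq:F}) gives $V\simeq0$. This proves Theorem~\ref{thm:reg}.

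\section{Solution on the Ring}
\label{app:ring}

Here we prove Theorem~\ref{thm:ring}, keeping the notation of Appendix~\ref{app:rate}.

\textit{Part (a).} Now $D^p=0$ and $v=\sum_kk\,\Real(iz_k)$, so Eq.~(\ref{eq:i2}) gives
\begin{equation}\label{eq:v}
\dot v=(H-\mu)v+O(\epsilon).
\end{equation}
Before the stated stopping time, $\eta\kappa/\mu\ge\mu+\zeta$. We first show that $v$ stays away from zero.

Suppose that $|v|\le\theta$ throughout an interval $[t-t_1,t]$. Integrating Eq.~(\ref{eq:i2}) over it gives
\[
z_k(t)=-r_k(t)/\mu+O(e^{-\mu t_1}+\theta+\epsilon),
\]
and hence $H(t)=\eta\kappa/\mu+O(e^{-\mu t_1}+\theta+\epsilon)$. We fix $t_1$ large and $\theta$ small, so that this implies $H(t)-\mu\ge\zeta/2$ for all small $\epsilon$.

Given the initial positions, $v(0)$ is Gaussian with variance $\kappa(0)$. This variance is at least $\lambda\zeta$, unless the stopping time is zero. Thus $|v(0)|>\theta$, except with probability $O(\theta)$.

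Suppose $|v|$ later falls to $\theta$. Because $H$ is bounded, Eq.~(\ref{eq:v}) keeps it above $v_{\min}=\frac12\theta e^{-Ct_1}$ for the next $t_1$ units of time, when $\epsilon$ is small. After that, for as long as it has stayed below $\theta$,
\[
\frac{d|v|}{dt}\ge\frac{\zeta}{2}|v|-O(\epsilon)>0 .
\]
Therefore $|v|\ge v_{\min}$ up to the stopping time, and $v$ never changes sign.

We may now divide Eq.~(\ref{eq:v}) by $v$ and integrate:
\[
\int_0^t(H-\mu)\,dt'=\log\frac{v(t)}{v(0)}+O(\epsilon t/v_{\min})=O(1).
\]
With Eqs.~(\ref{eq:Sdot}) and (\ref{eq:split}), this gives Eq.~(\ref{eq:exact}) with an error $O(\epsilon)$. The exceptional probability is made arbitrarily small by decreasing $\theta$.

\textit{Part (b).} With one harmonic, $U=e^{ix}$ is transported by the Riccati equation
\[
\dot U=i(1-\epsilon)vU+\tfrac{\epsilon}{2}\big(w_1^*-w_1U^2\big).
\]
As for globally coupled oscillators \cite{ott,marvel}, its flow consists of M\"obius maps of the circle. These preserve the wrapped Cauchy family,
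\[
\rho(x)=\frac{1}{2\pi}\,\frac{1-R^2}{|1-Re^{i(x-x_0)}|^2},\qquad 0\le R<1 .
\]
Such a density has first Fourier coefficient of modulus $R$ and entropy $\log[2\pi(1-R^2)]$. Consequently $\kappa=1-e^{-K}+o(1)$ at all times.

Up to the stopping time of part (a), Eq.~(\ref{eq:exact}) is the integrated form of Eq.~(\ref{eq:ode}). The lower bound of Theorem~\ref{thm:rate}, applied on subintervals with $C_p=0$, shows that $K$ and $\kappa$ cannot increase by more than $o(1)$. After the stopping time we therefore have $\eta\kappa/\mu\le\mu+\zeta+o(1)$, so the two bounds in Eq.~(\ref{eq:H}) differ by at most $\zeta+o(1)$. Over the whole range,
\[
\Big|K(\tau)-K_0+\int_0^\tau\Lambda(1-e^{-K})\,d\tau'\Big|\le\zeta\tau_0+o(1).
\]
Since $\Lambda$ is Lipschitz and $\zeta$ is arbitrary, Gr\"onwall's inequality completes the proof.

\end{document}
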